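\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Block-Diagonalization by Bounded Orbits]
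{Block-Diagonalization of Operators with Gaps by Means of Bounded Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of J.-C.\ Cuenin's theorem that a self-adjoint operator with a spectral gap, perturbed by a possibly non-symmetric form, is decomposed by two graph subspaces. If $H$ is the perturbed operator, these subspaces consist of the vectors whose orbits under $\exp(tH^{-1})$ are bounded in the past and in the future, respectively. The proof needs no resolvent integrals, dichotomy theorems or Krein space theory, and it gives sharp bounds for the angular operators. Cuenin's convergence theorems for the Douglas-Kroll-He\ss\ approximation follow from the same construction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In natural units, a relativistic electron in an external potential $V$ is described by the Dirac operator
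\begin{equation}\label{Dirac}
H=\begin{pmatrix}1&-\I\,\boldsymbol{\sigma}\cdot\nabla\\-\I\,\boldsymbol{\sigma}\cdot\nabla&-1\end{pmatrix}+V
\quad\text{in}\quad L^2(\R^3,\C^2)\oplus L^2(\R^3,\C^2),
\end{equation}
where $\boldsymbol{\sigma}$ is the vector of Pauli matrices. To separate positive from negative energies, one looks for a transformation that makes $H$ block-diagonal. Such a transformation can be written down once the two spectral subspaces are known to be graphs over the upper and the lower spinors.

The case $V=0$ goes back to Foldy and Wouthuysen \cite{FW}. Langer and Tretter \cite{LT} treated bounded potentials of norm less than one. Siedentop and Stockmeyer \cite{SS} treated Coulomb potentials and proved that the Douglas-Kroll-He\ss\ (DKH) approximation converges. Cuenin \cite{Cu} extended these results by an abstract theorem on form perturbations of an arbitrary self-adjoint operator with a spectral gap. This theorem, \cite[Theorem 3.1]{Cu}, and its symmetric version, \cite[Theorem 3.3]{Cu}, are our subject.

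The main difficulty is that $H$ need not be self-adjoint, while its spectrum may be unbounded in both half-planes. Neither the spectral theorem nor Riesz projections are then available. In \cite{Cu}, the resolvent is expanded in a series in order to show that its principal value integral along $\I\R$ converges. A dichotomy theorem from \cite{LT}, which goes back to \cite{BGK}, turns this integral into projections. Their ranges are shown to be graphs by the theory of maximal semidefinite subspaces of Krein spaces, and Brown's triangle inequality \cite{Br} is used to change the reference decomposition. The general splitting theorems of Pyatkov \cite{Py} and of Winklmeier and Wyss \cite{WW} also rest on resolvent integrals, combined in \cite{Py} with interpolation theory. For symmetric forms, Grubi\v{s}i\'c, Kostrykin, Makarov and Veseli\'c \cite{GKMV1} have a short proof of a sharp angle bound, but it depends on the self-adjointness of $H$.

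We work instead with the ordinary differential equation $u'=H^{-1}u$, whose coefficient is a bounded operator. Three indefinite quadratic forms are nondecreasing along its solutions, and this is enough to show that the solutions bounded on a half-line form graph subspaces. The gains are as follows.

\begin{itemize}
\item One argument (Theorem \ref{orbits}) produces the invariant subspaces, their angular operators and the norm bounds. The projections are bounded simply because the angular operators are strict contractions.
\item Apart from the spectral theorem and the Neumann series, the proof uses only the three textbook facts listed in Section \ref{notation}.
\item For a perturbation of relative size $\rho$, the bound on the angular operators improves from about $\sqrt{\rho/2}$ to the optimal one, which is about $\rho/2$ for small $\rho$.
\item Holomorphy in the coupling constant can be read off from the construction, so we also recover the convergence results \cite[Theorems 3.7, 3.8]{Cu}.
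\end{itemize}

Several ingredients are borrowed. The use of accretivity in an indefinite inner product is taken from \cite{LT}. The weighted forms and the estimate \eqref{basic} are from \cite{Cu}; we only optimize the weights. The factorization in Proposition \ref{forms} is well known \cite{Ne,Ve,GKMV2}. Indefinite Lyapunov functions, and the construction of bounded solutions as limits of solutions on finite intervals, are classical in the theory of dichotomies \cite{Co,DK}. Transporting a graph by a flow is Hadamard's graph transform, or equivalently a Riccati flow; see \cite{JW} for a recent application to invariant subspaces of bounded Hamiltonian operators. Our observation is that these methods work for $H^{-1}$, although $0\in\sigma(H^{-1})$ for unbounded $H$, so that the equation has no exponential dichotomy.

Section 2 contains the result on bounded orbits and two short propositions. The main theorems are stated in Section 3, applied to \eqref{Dirac} in Section 4 and proved in Section 5.

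\section{Preliminaries}

\subsection{Notation}\label{notation}
Throughout, $H_0$ is a self-adjoint operator in a complex Hilbert space $\HH$ with no spectrum in $(-\delta,\delta)$, where $\delta>0$. Its spectral projections for the positive and the negative half-line are $P_\pm$. We put
\[
\HH_\pm:=P_\pm\HH,\quad u_\pm:=P_\pm u,\quad J:=P_+-P_-,\quad \Lambda:=|H_0|^{1/2},\quad \QQ:=\dom(\Lambda).
\]
Thus $\Lambda$ commutes with $P_\pm$, and $\|\Lambda u\|^2\geq\delta\|u\|^2$. Spaces of bounded operators are denoted by $\LL(\cdot)$, and $\C_\pm:=\{z:\pm\re z>0\}$. Projections are bounded but need not be orthogonal. An operator $H$ is \emph{decomposed} by complementary projections $Q_\pm$ if $Q_\pm H\subset HQ_\pm$. In that case $\sigma(H)$ is the union of the spectra of the two parts $H|_{Q_\pm\HH}$.

We use three standard facts about bounded operators between Hilbert spaces.
\begin{itemize}
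\item[(F1)] If $\re(Tw,w)\geq c\|w\|^2$ for all $w$ and some $c>0$, then $T$ is invertible.
\item[(F2)] (Method of continuity.) Let $E(t)$ be norm-continuous on an interval, with $\|E(t)x\|\geq c\|x\|$ for all $t,x$ and some $c>0$. If one $E(t)$ is onto, then all are.
\item[(F3)] Closed balls of operators are compact in the weak operator topology.
\end{itemize}

\subsection{Indefinite quadratic forms}
As in \cite{Cu}, a closed densely defined operator $H$ is \emph{associated} with a form $\fh$ on $\QQ$ if $\dom(H),\dom(H^*)\subset\QQ$ and, for $u,v\in\QQ$, the number $\fh[u,v]$ equals $(Hu,v)$ when $u\in\dom(H)$ and $(u,H^*v)$ when $v\in\dom(H^*)$.

\begin{proposition}\label{forms}
Let $B\in\LL(\HH)$ be invertible. Then $H:=\Lambda B\Lambda$, on its natural domain, is the unique operator associated with the form $(B\Lambda u,\Lambda v)$. It has a bounded inverse, $H^*=\Lambda B^*\Lambda$, and $\dom(H)$ is a core for $\Lambda$.
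\end{proposition}

\begin{proof}
The bounded operator $\Lambda^{-1}B^{-1}\Lambda^{-1}$ and its adjoint are injective. Their inverses $\Lambda B\Lambda$ and $\Lambda B^*\Lambda$ are therefore closed, densely defined and adjoint to each other. So $H$ is associated with the form. If $H'$ is too, then the self-adjointness of $\Lambda$ gives $H'\subset H$ and $(H')^*\subset H^*$, whence $H'=H$. Finally, $\Lambda\dom(H)=B^{-1}\QQ$ is dense, which is the core property.
\end{proof}

\subsection{Graph subspaces and angular operators}
For $K\in\LL(\HH_\pm,\HH_\mp)$, let $\GG(K):=\{f+Kf:f\in\HH_\pm\}$ be the graph subspace with \emph{angular operator} $K$. The next proposition changes the reference decomposition. It holds equally with $+$ and $-$ interchanged.

\begin{proposition}\label{angles}
Let $K\in\LL(\HH_+,\HH_-)$ and let $\wP_\pm$ be complementary projections. Suppose that $\|K\|\leq\tan\theta$ and $\|P_+-\wP_+\|\leq\sin\phi$, where $\theta,\phi\geq0$ and $\theta+\phi<\pi/2$. Then $\wP_+$ maps $\GG(K)$ isomorphically onto $\wP_+\HH$, and
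\begin{equation}\label{addition}
\|\wP_-u\|\leq\tan(\theta+\phi)\,\|\wP_+u\|,\quad u\in\GG(K).
\end{equation}
\end{proposition}

\begin{proof}
Put $D:=P_+-\wP_+$, $x:=\wP_+u$ and $y:=\wP_-u$. Since $x_-=-Dx$ and $y_+=Dy$, we can write $\|x_-\|=\|x\|\sin\alpha$ and $\|y_+\|=\|y\|\sin\beta$ with $\alpha,\beta\in[0,\phi]$. By the triangle inequality,
\[
\|y\|\cos\beta-\|x\|\sin\alpha\leq\|u_-\|\leq\tan\theta\,\|u_+\|\leq\tan\theta\,\bigl(\|x\|\cos\alpha+\|y\|\sin\beta\bigr).
\]
Hence $\|y\|\cos(\theta+\beta)\leq\|x\|\sin(\theta+\alpha)$, which gives \eqref{addition}.

By \eqref{addition} for $sK$, the operators $\wP_+(I+sK):\HH_+\to\wP_+\HH$, $0\leq s\leq1$, are uniformly bounded below. The one with $s=0$ is onto, because $\wP_+P_+=\wP_+(I+D)$ and $\|D\|<1$. Now apply (F2).
\end{proof}

\subsection{Accretive operators and bounded orbits}
For $0\leq k<1$ set
\[
G_+:=k^2P_+-P_-,\qquad G_-:=P_+-k^2P_-.
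\]

\begin{theorem}\label{orbits}
Let $R\in\LL(\HH)$ be injective. Assume that, for some $k\in[0,1)$ and $c>0$,
\begin{equation}\label{accretive}
\re(G_\pm Rx,x)\geq0,\qquad \re(JRx,x)\geq c\|Rx\|^2,\qquad x\in\HH.
\end{equation}
Then the $R$-invariant linear manifolds
\[
\cL_\pm:=\Bigl\{x\in\HH:\ \sup_{s\geq0}\|e^{\mp sR}x\|<\infty\Bigr\}
\]
are the graphs of operators $K_\pm\in\LL(\HH_\pm,\HH_\mp)$ with $\|K_\pm\|\leq k$, and $\HH=\cL_+\dotplus\cL_-$.
\end{theorem}

\begin{proof}
Along every orbit $u(t)=e^{tR}x$, the hypothesis says that
\begin{equation}\label{monotone}
\frac{\rd}{\rd t}(G_\pm u,u)\geq0,\qquad \frac{\rd}{\rd t}(Ju,u)\geq2c\|Ru\|^2.
\end{equation}

\emph{Step 1: each of $\cL_\pm$ contains a graph.} Let $x\in\HH_+$ and $0\leq s\leq t$. By \eqref{monotone},
\begin{equation}\label{cone}
\|u_-(s)\|\leq k\|u_+(s)\|,\qquad \|x\|^2\leq(Ju(s),u(s))\leq\|u_+(t)\|^2.
\end{equation}
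With $M^2:=(1+k^2)/(1-k^2)$, it follows that
\[
\|u(s)\|^2\leq M^2(Ju(s),u(s))\leq M^2\|u_+(t)\|^2.
\]
The operators $E(t):x\mapsto u_+(t)$ in $\HH_+$ satisfy $E(0)=I$ and $\|E(t)x\|\geq\|x\|$, so they are invertible by (F2). Put
\begin{equation}\label{Kt}
K(t):=P_-e^{tR}E(t)^{-1}.
\end{equation}
For $f\in\HH_+$, the orbit of $x=E(t)^{-1}f$ has $u(t)=f+K(t)f$ and $e^{-sR}u(t)=u(t-s)$. Therefore
\begin{equation}\label{bounds}
\|K(t)\|\leq k,\qquad \|e^{-sR}(f+K(t)f)\|\leq M\|f\|,\qquad 0\leq s\leq t.
\end{equation}
By (F3), $K(t)$ has a weak cluster point $K_+$ as $t\to\infty$. Norms are weakly lower semicontinuous, so $K_+$ satisfies \eqref{bounds} for all $s\geq0$. Thus $\GG(K_+)\subset\cL_+$.

The hypothesis is unchanged if we replace $R$ by $-R$ and interchange $P_+$ and $P_-$. This gives $K_-$ with $\|K_-\|\leq k$ and $\GG(K_-)\subset\cL_-$.

\smallskip
\emph{Step 2: $\cL_+\cap\cL_-=\{0\}$.} Suppose that $u(t)=e^{tR}x$ is bounded on $\R$. By \eqref{monotone}, $w:=Ru$ is square integrable over $\R$. But $w$ is itself an orbit. So $(Jw,w)$ is both monotone and integrable on $\R$, and hence vanishes identically. Now \eqref{monotone} for $w$ gives $R^2x=Rw(0)=0$, so $x=0$.

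\smallskip
\emph{Step 3.} The operator $Y:=K_+P_++K_-P_-$ has norm at most $k<1$. Hence $I+Y$ is onto, that is, $\HH=\GG(K_+)+\GG(K_-)$. By Step 2, the inclusions $\GG(K_\pm)\subset\cL_\pm$ must then be equalities, and the sum is direct.
\end{proof}

\begin{remark}\label{limit}
Since $\cL_+$ determines $K_+$, the cluster point is unique. Thus $K(t)\to K_+$ weakly as $t\to\infty$.
\end{remark}

\section{Main results}

Let $\fv$ be a sesquilinear form, defined on a core for $\Lambda$, with $|\fv[u,v]|\leq\mathrm{const}\,\|\Lambda u\|\|\Lambda v\|$. We extend it to $\QQ$ by continuity. Then $\fv[u,v]=(C\Lambda u,\Lambda v)$ for a unique $C\in\LL(\HH)$, and the sum of the form of $H_0$ and $\fv$ is
\[
\fh[u,v]=(B\Lambda u,\Lambda v),\qquad B:=J+C.
\]
The size of the perturbation is measured by
\[
\rho:=\sup\bigl\{|\fv[\Lambda^{-1}x,\Lambda^{-1}y]|:\ x,y\in\HH_+\cup\HH_-,\ \|x\|=\|y\|=1\bigr\}.
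\]
This is the largest of the norms of the four blocks of $C$. In particular $\|C\|\leq2\rho$.

\begin{theorem}\label{main}
Assume that $\rho<1/2$, and put $\theta:=\frac12\arcsin\frac{\rho}{1-\rho}$.
\begin{itemize}
\item[\rm i)] Exactly one closed densely defined operator $H$ is associated with $\fh$. Its domain is a core for $|H_0|^{1/2}$, and $\sigma(H)\cap\I\R=\emptyset$.
\item[\rm ii)] $H$ is decomposed by complementary projections $Q_\pm$ for which
\[
\sigma(H|_{Q_\pm\HH})=\sigma(H)\cap\C_\pm.
\]
\item[\rm iii)] Let $\wP_\pm$ be complementary projections with $\nu:=\|P_\pm-\wP_\pm\|<1$ and $\theta+\arcsin\nu<\pi/2$. Then $\wP_\pm$ maps $Q_\pm\HH$ isomorphically onto $\wP_\pm\HH$, and $X_\pm:=\wP_\mp(\wP_\pm|_{Q_\pm\HH})^{-1}$ satisfies
\[
Q_\pm\HH=\{x+X_\pm x:x\in\wP_\pm\HH\},\qquad\|X_\pm\|\leq\tan(\theta+\arcsin\nu).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{mainsym}
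Assume that $\fv$ is symmetric and $\rho<1$. Then {\rm i)--iii)} hold with $\theta:=\frac12\arctan\frac{\rho}{1-\rho}$. Moreover, $H$ is self-adjoint, and $Q_\pm$ are its spectral projections for the two half-lines. If $\wP_\pm$ are orthogonal, then $X_-=-X_+^*$.
\end{theorem}

\begin{remark}\label{compare}
Put $\eps:=1$ in Theorem \ref{main} and $\eps:=-1$ in Theorem \ref{mainsym}. In both cases $k:=\tan\theta$ lies in $[0,1)$, and the double angle formulas give
\begin{equation}\label{k}
2k(1-\rho)=\rho(1+\eps k^2).
\end{equation}
As $k^2\leq k$, it follows that
\[
\theta\leq\arctan\sqrt{\frac{\rho}{2-3\rho}}\quad(\eps=1),\qquad
\theta\leq\arctan\sqrt{\frac{\rho}{2-\rho}}\quad(\eps=-1).
\]
The right-hand sides are the angles that appear in the hypotheses and conclusions of \cite[Theorems 3.1, 3.3]{Cu}. Those theorems are therefore contained in ours. For $\nu=0$ our bounds are attained in $\C^2$: if
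\[
H_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H=\begin{pmatrix}1-\rho&-\eps\rho\\ \rho&\rho-1\end{pmatrix},
\]
then by \eqref{k} the vector $(1,k)^{\rm t}$ is an eigenvector of $H$ with positive eigenvalue.

The identity $X_-=-X_+^*$ is stated in \cite{Cu} without mention of orthogonality, but it has to be read with this proviso. Indeed, take $H=H_0$ as above and $\wP_+=\left(\begin{smallmatrix}1&\nu\\0&0\end{smallmatrix}\right)$ with $0<\nu<1$. Then $X_+=0$ and $X_-\neq0$.
\end{remark}

\begin{corollary}
In both theorems, the operator
\[
W:=\begin{pmatrix}I&X_-\\X_+&I\end{pmatrix}\quad\text{in}\quad\HH=\wP_+\HH\dotplus\wP_-\HH
\]
is invertible, and $W^{-1}HW$ is block-diagonal with blocks similar to $H|_{Q_\pm\HH}$.
\end{corollary}

\begin{proof}
By iii), $W$ maps $\wP_\pm\HH$ isomorphically onto $Q_\pm\HH$.
\end{proof}

\begin{remark}\label{variant}
We shall see that i)--iii) also hold under the sole assumption $\|C\|<1$, with $\tan\theta=\|C\|^{1/2}$.
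\end{remark}

We turn to the DKH approximation. Let $\|C\|<1$ and $\wP_\pm=P_\pm$. For $\gm$ in the open unit disk $\D$, let $H(\gm)$, $X_\pm(\gm)$ and $W(\gm)=I+Y(\gm)$ be the operators belonging to the form $\gm\fv$. Since $\|Y(\gm)\|<1$, a power series defines $U(\gm):=W(\gm)(I-Y(\gm)^2)^{-1/2}$. Both
\[
H_{\diag}(\gm):=W(\gm)^{-1}H(\gm)W(\gm)\quad\text{and}\quad\widehat H_{\diag}(\gm):=U(\gm)^{-1}H(\gm)U(\gm)
\]
are block-diagonal. In the next two theorems we assume that $\fv[u,v]=(Vu,v)$ on $\dom(H_0)$ for an $H_0$-bounded operator $V$.

\begin{theorem}\label{DKH}
Let $\rho$ and $\theta$ be as in Theorem {\rm\ref{main}}, and let the $H_0$-bound of $V$ be less than $\cos\theta$. Then $H_{\diag}(\gm)$, $\gm\in\D$, is a holomorphic family of type {\rm(A)} with domain $\dom(H_0)$. On each compact subset of $\D$, its Taylor polynomials $H^N_{\diag}(\gm)$ at $0$, defined on $\dom(H_0)$, are boundedly invertible for large $N$ and converge uniformly to $H_{\diag}(\gm)$ in the norm-resolvent sense.
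\end{theorem}

\begin{theorem}\label{DKHsym}
Let $V$ be symmetric, $\|C\|<1$ and $\|VH_0^{-1}\|<1$. Then $\widehat H_{\diag}(\gm)$, $\gm\in\D$, is a self-adjoint holomorphic family, and the closure $T(\gm)$ of $\Lambda^{-1}\widehat H_{\diag}(\gm)\Lambda^{-1}$ is bounded-holomorphic. Let $T_N$ be the Taylor polynomials of $T$ at $0$. On each compact subset of $(-1,1)$ and for large $N$, the form $(T_N(\gm)\Lambda u,\Lambda v)$ has a unique associated operator $\widehat H^N_{\diag}(\gm)$. This operator is self-adjoint, its domain is a core for $\Lambda$, and it converges uniformly to $\widehat H_{\diag}(\gm)$ in the norm-resolvent sense as $N\to\infty$.
\end{theorem}

Since $\cos\theta\geq\sqrt{(2-3\rho)/(2-2\rho)}$, Theorem \ref{DKH} contains \cite[Theorem 3.7]{Cu}. Theorem \ref{DKHsym} is \cite[Theorem 3.8]{Cu} without the assumption $\rho<1/2$.

\section{Application to Dirac operators}

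Let $H_0$ be the operator \eqref{Dirac} with $V=0$. The inequalities of Hardy, of Kato, and of Tix and Burenkov--Evans \cite{Ti,BE} read
\begin{align*}
\|\,|x|^{-1}u\|&\leq2\|H_0u\|,&&u\in\dom(H_0),\\
\|\,|x|^{-1/2}u\|^2&\leq\tfrac{\pi}{2}\|\Lambda u\|^2,&&u\in\QQ,\\
\|\,|x|^{-1/2}u\|^2&\leq\tau\|\Lambda u\|^2,&&u\in P_+\QQ\cup P_-\QQ,\qquad\tau:=\tfrac12\bigl(\tfrac\pi2+\tfrac2\pi\bigr).
\end{align*}
Let $V$ be a measurable matrix potential with $\|V(x)\|\leq a+b/|x|$, where $a,b\geq0$. By these bounds and the Cauchy-Schwarz inequality,
\[
\rho\leq a+\tau b,\qquad\|C\|\leq a+\tfrac\pi2b,\qquad\|VH_0^{-1}\|\leq a+2b.
\]
The projections onto the upper and lower spinors are $\wP_\pm=\frac12(I\pm\beta)$, where $\beta=\diag(I,-I)$. From $H_0\beta+\beta H_0=2$ we get $(J-\beta)^2=2-2|H_0|^{-1}$, so $\nu=1/\sqrt2$. Since $\theta<\pi/4$, the angle condition in iii) always holds.

Hence \eqref{Dirac} can be block-diagonalized with respect to the upper and lower spinors if $a+\tau b<1/2$, and for Hermitian $V$ if $a+\tau b<1$. For the Coulomb potential $-Z\alpha/|x|$ with $\alpha\approx1/137$, this gives the range $Z\leq124$ of \cite{Cu}. Theorem \ref{DKHsym}, applied to $V=-b/|x|$ with $Z\alpha<b<1/2$, gives convergence of the DKH approximation for $Z\leq68$. The range stated in \cite{Cu} is $Z\leq62$.

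\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{mainsym}}]
Let $k$ and $\eps$ be as in Remark \ref{compare}. For $G=\mu_+P_+-\mu_-P_-$ with $\mu_\pm\geq0$ and for $w\in\HH$, we have
\begin{equation}\label{basic}
\re(Bw,Gw)\geq(1-\rho)\bigl(\mu_+\|w_+\|^2+\mu_-\|w_-\|^2\bigr)-\rho\,|\mu_++\eps\mu_-|\,\|w_+\|\|w_-\|.
\end{equation}
Here the first term comes from $J$ and the diagonal blocks of $C$. The second bounds the remainder $\mu_+\re(Cw_-,w_+)-\mu_-\re(Cw_+,w_-)$, in which the two real parts coincide if $C=C^*$. By \eqref{k}, the right-hand side of \eqref{basic} equals $(1-\rho)(k\|w_\pm\|-\|w_\mp\|)^2$ for $G=G_\pm$. Taking also $G=J$, we obtain
\begin{equation}\label{B}
\re(Bw,G_\pm w)\geq0,\qquad\re(Bw,Jw)\geq c_0\|w\|^2,
\end{equation}
where $c_0=1-2\rho>0$ if $\eps=1$, and $c_0=1-\rho>0$ if $\eps=-1$.

\medskip
i) Let $\eta\in\R$. Since $J\Lambda^{-2}$ is self-adjoint, \eqref{B} and (F1) show that $J(B-\I\eta\Lambda^{-2})$ is invertible. So Proposition \ref{forms} applies to $H:=\Lambda B\Lambda$ and to $H-\I\eta=\Lambda(B-\I\eta\Lambda^{-2})\Lambda$.

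\medskip
ii) Put $R:=H^{-1}$. For $x\in\HH$ and $w:=\Lambda Rx$ we have $x=\Lambda Bw$. Hence $(GRx,x)=(Gw,Bw)$ for every $G$ as above, and $\|w\|^2\geq\delta\|Rx\|^2$. So \eqref{B} implies \eqref{accretive}, and Theorem \ref{orbits} gives $\HH=\cL_+\dotplus\cL_-$. The corresponding projections $Q_\pm$ commute with $R$ and therefore decompose $H$.

By \eqref{bounds} for $K_+$, the operators $e^{-sR}|_{\cL_+}$, $s\geq0$, have norm at most $M$. So for $\lambda\in\C_-$ the operator $R-\lambda$ is invertible on $\cL_+$, with inverse $\int_0^\infty e^{s(\lambda-R)}\,\rd s$. As $H-z=-z(R-z^{-1})H$, the part of $H$ in $\cL_+$ has no spectrum in $\C_-$. Likewise, the part in $\cL_-$ has none in $\C_+$. Since $\sigma(H)\cap\I\R=\emptyset$, this proves ii).

\medskip
iii) Apply Proposition \ref{angles} to $Q_\pm\HH=\GG(K_\pm)$, with $\phi=\arcsin\nu$.

\medskip
If $\fv$ is symmetric, then $B$, $H$ and $R$ are self-adjoint. By the spectral theorem and the injectivity of $R$, the spaces $\cL_\pm$ are the positive and negative spectral subspaces of $R$, and hence of $H$. In particular they are orthogonal. If $\wP_\pm$ are orthogonal too, then for $x\in\wP_+\HH$ and $y\in\wP_-\HH$,
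\[
0=(x+X_+x,\,y+X_-y)=(X_+x,y)+(x,X_-y).
\]
Thus $X_-=-X_+^*$.
\end{proof}

The proof of i)--iii) used only \eqref{B}. If $\|C\|<1$, then \eqref{B} holds with $k^2=\|C\|$ and $c_0=1-\|C\|$, because $(Jw,G_\pm w)\geq k^2\|w\|^2$ and $\|G_\pm\|\leq1$. This justifies Remark \ref{variant}.

\begin{remark}
Our projections are the same as those of \cite{Cu}. The latter, say $Q'_\pm$, are such that $Q'_+-Q'_-$ is the principal value of $\frac1\pi\int_\R(H-\I\eta)^{-1}\rd\eta$. So they commute with $Q_\pm$, and $\re(J(Q'_+-Q'_-)x,x)\geq0$ by \eqref{B}. A vector $x$ in the range of $Q'_-Q_+$ thus lies in $\GG(K_+)$ and satisfies $(Jx,x)\leq0$, so $x=0$. Similarly $Q'_+Q_-=0$, and hence $Q'_\pm=Q_\pm$.
\end{remark}

For the two remaining proofs, note that $Y(\gm)$ is holomorphic in $\D$. Indeed, $R(\gm)=\Lambda^{-1}(J+\gm C)^{-1}\Lambda^{-1}$ is holomorphic, and hence so are the contractions \eqref{Kt}. By Remark \ref{limit} and Vitali's theorem, their limit $X_+(\gm)$ is weakly holomorphic, and therefore holomorphic in norm \cite[Theorem III.3.12]{Ka}. The same holds for $X_-(\gm)$. We also use the following consequence of the Neumann series.
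\begin{itemize}
\item[$(*)$] If a holomorphic function on $\D$ takes values in the isomorphisms between two Banach spaces, then on each compact set its Taylor polynomials are eventually invertible, and their inverses converge uniformly to its inverse.
\end{itemize}
We omit the argument $\gm$ where no confusion can arise.

\begin{proof}[\textbf{Proof of Theorem \ref{DKH}}]
Give $\dom:=\dom(H_0)$ the graph norm. Choose $\eta>0$ so large that $S:=(H_0-\I\eta)^{-1}$ satisfies $\|VS\|<\cos\theta$. Since $H_0+\gm V\subset H$ on $\dom$, we have $(H-\I\eta)S=I+\gm VS=:A$. As $A$ is invertible and $H-\I\eta$ is injective, $\dom(H)=\dom$.

The operator $L:=P_--X_+P_+$ has kernel $Q_+\HH$ and norm at most $1/\cos\theta$. Therefore $LA|_{\HH_-}=I+\gm LVS|_{\HH_-}$ is invertible in $\HH_-$, and
\[
\widetilde X:=-(LA|_{\HH_-})^{-1}LA|_{\HH_+}
\]
is holomorphic in $\gm$. By construction, $A(f+\widetilde Xf)\in Q_+\HH$ for $f\in\HH_+$. Applying $(H-\I\eta)^{-1}$, we get $Sf+S\widetilde Xf\in Q_+\HH$, that is, $X_+Sf=S\widetilde Xf$. The same argument applies to $X_-$. So $W$ is holomorphic with values in $\LL(\dom)$.

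The inverse $W^{-1}=P_+Q_++P_-Q_-$ also preserves $\dom$, and it is holomorphic in $\LL(\HH)$. Hence $H_{\diag}$ has domain $\dom$ and is a holomorphic family of isomorphisms $\dom\to\HH$. Now apply $(*)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{DKHsym}}]
Put $r:=\|VH_0^{-1}\|$. As in the previous proof, now with $\eta=0$, we have $H=H_0+\gm V$ with domain $\dom(H_0)$. Following \cite{Cu}, we use the weight
\[
G:=\Lambda^{-2}(rP_+-P_-)=H_0^{-1}(rP_++P_-).
\]
For $u\in\dom(H_0)$, the symmetry of $V$ gives $\re(Hu,Gu)\geq r\|u\|^2-|(u,VGu)|\geq0$. So $(Gu,u)$ is also nondecreasing along the orbits of $e^{tR}$. As in \eqref{cone}, this yields $\|\Lambda^{-1}K(t)f\|\leq\sqrt r\,\|\Lambda^{-1}f\|$. The inequality passes to the weak limit $X_+$, and it holds for $X_-$ by symmetry. Thus
\[
\Lambda^{-1}Y=\widetilde Y\Lambda^{-1}\quad\text{for some }\widetilde Y\in\LL(\HH)\text{ with }\|\widetilde Y\|\leq\sqrt r<1.
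\]
The function $\widetilde Y$ is holomorphic, because it is bounded and $\widetilde Yv=\Lambda^{-1}Y\Lambda v$ is holomorphic for $v\in\QQ$.

Let $g(z):=(1+z)(1-z^2)^{-1/2}$. Then $g(z)g(-z)=1$, $U=g(Y)$ and $\Lambda^{-1}U=g(\widetilde Y)\Lambda^{-1}$. The relation $Y(\overline\gm)^*=-Y(\gm)$ holds for real $\gm$ by Theorem \ref{mainsym}, and hence in $\D$ by the identity theorem. So $U(\gm)^{-1}=U(\overline\gm)^*$, and
\[
\widehat H_{\diag}(\gm)^{-1}=U(\overline\gm)^*\Lambda^{-1}(J+\gm C)^{-1}\Lambda^{-1}U(\gm)=\Lambda^{-1}T(\gm)^{-1}\Lambda^{-1},
\]
where we define
\[
T(\gm):=g(-\widetilde Y(\gm))\,(J+\gm C)\,g(-\widetilde Y(\overline\gm))^*.
\]
This function is holomorphic, its values are invertible, and $T(\overline\gm)^*=T(\gm)$. Hence $\widehat H_{\diag}=\Lambda T\Lambda$ has a bounded-holomorphic inverse and is a self-adjoint holomorphic family. Moreover, $\Lambda^{-1}\widehat H_{\diag}\Lambda^{-1}$ is the restriction of $T$ to the dense set $T^{-1}\QQ$, so its closure is $T$.

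For real $\gm$ the operators $T_N(\gm)$ are self-adjoint. By $(*)$, on a compact set they are invertible for large $N$, and $T_N^{-1}\to T^{-1}$ uniformly. Proposition \ref{forms} gives the remaining assertions, with $\widehat H^N_{\diag}=\Lambda T_N\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} H.~Bart, I.~Gohberg and M.~A.~Kaashoek, \emph{Wiener-Hopf factorization, inverse Fourier transforms and exponentially dichotomous operators}, J. Funct. Anal. \textbf{68} (1986), 1--42.

\bibitem{Br} L.~G.~Brown, \emph{The rectifiable metric on the set of closed subspaces of Hilbert space}, Trans. Amer. Math. Soc. \textbf{337} (1993), 279--289.

\bibitem{BE} V.~I.~Burenkov and W.~D.~Evans, \emph{On the evaluation of the norm of an integral operator associated with the stability of one-electron atoms}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 993--1005.

\bibitem{Co} W.~A.~Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

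\bibitem{Cu} J.-C.~Cuenin, \emph{Block-diagonalization of operators with gaps, with applications to Dirac operators}, Rev. Math. Phys. \textbf{24} (2012), 1250021. Theorem numbers refer to arXiv:1111.1361.

\bibitem{DK} Ju.~L.~Daleckii and M.~G.~Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Amer. Math. Soc., 1974.

\bibitem{FW} L.~L.~Foldy and S.~A.~Wouthuysen, \emph{On the Dirac theory of spin $1/2$ particles and its non-relativistic limit}, Phys. Rev. \textbf{78} (1950), 29--36.

\bibitem{GKMV1} L.~Grubi\v{s}i\'c, V.~Kostrykin, K.~A.~Makarov and K.~Veseli\'c, \emph{The Tan $2\Theta$ theorem for indefinite quadratic forms}, J. Spectr. Theory \textbf{3} (2013), 83--100; arXiv:1006.3190.

\bibitem{GKMV2} L.~Grubi\v{s}i\'c, V.~Kostrykin, K.~A.~Makarov and K.~Veseli\'c, \emph{Representation theorems for indefinite quadratic forms revisited}, Mathematika \textbf{59} (2013), 169--189.

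\bibitem{JW} K.~Ji and Z.~Wang, \emph{Riccati equations and the third problem of Halmos}, preprint (2026), arXiv:2610.39605.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Classics in Mathematics, Springer, 1995.

\bibitem{LT} H.~Langer and C.~Tretter, \emph{Diagonalization of certain block operator matrices and applications to Dirac operators}, Oper. Theory Adv. Appl. \textbf{122} (2001), 331--358.

\bibitem{Ne} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

\bibitem{Py} S.~G.~Pyatkov, \emph{On the existence of maximal semidefinite invariant subspaces for $J$-dissipative operators}, Mat. Sb. \textbf{203} (2012), no.~2, 87--110; arXiv:1007.4131.

\bibitem{SS} H.~Siedentop and E.~Stockmeyer, \emph{The Douglas-Kroll-He\ss\ method: convergence and block-diagonalization of Dirac operators}, Ann. Henri Poincar\'e \textbf{7} (2006), 45--58.

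\bibitem{Ti} C.~Tix, \emph{Strict positivity of a relativistic Hamiltonian due to Brown and Ravenhall}, Bull. London Math. Soc. \textbf{30} (1998), 283--290.

\bibitem{Ve} K.~Veseli\'c, \emph{Spectral perturbation bounds for selfadjoint operators I}, Oper. Matrices \textbf{2} (2008), 307--339.

\bibitem{WW} M.~Winklmeier and C.~Wyss, \emph{On the spectral decomposition of dichotomous and bisectorial operators}, Integral Equations Operator Theory \textbf{82} (2015), 119--150; arXiv:1410.2305.

\end{thebibliography}

\end{document}
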